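\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\cco}{\overline{\operatorname{co}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Mid}{\operatorname{mid}}
\newcommand{\ext}[1]{\llbracket #1 \rrbracket}
\newcommand{\cond}{\leadsto}
\newcommand{\Ginf}{\Gamma_{\infty}}
\newcommand{\Gfin}{\Gamma_{\mathrm{fin}}}

\title{The Modal Logic of Convexity in the Plane is Not Axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

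\begin{document}

\maketitle

\begin{abstract}
\noindent
We prove that the modal logic whose diamond is the convex hull in the Euclidean plane is not recursively axiomatizable. The same holds in every dimension $n \geq 2$, whereas the logic of the line is decidable. Validity is $\Pi^1_1$-hard over arbitrary sets, $\Pi^1_1$-complete over regular closed regions, and $\Pi^0_1$-complete over semilinear or semialgebraic sets. Thus the completeness theorem of McKinsey and Tarski has no analogue for the convex hull. Even conditional logic without nesting loses axiomatizability over the plane once a predicate for convexity is added. The proof forces finitely many convex sets to have arbitrarily many edges in prescribed positions along a parabola, and runs a counter machine on these edges.
\end{abstract}

\section{Introduction}

McKinsey and Tarski \cite{MT44} proved that S4 axiomatizes the formulas that are valid in a Euclidean space when the diamond is read as topological closure. Their theorem is the model for much of the later work on modal logics of space \cite{BB07}. Euclidean spaces carry a second basic closure operator, the convex hull, and there have been several attempts to describe its logic. Randell, Cui and Cohn \cite{RCC92} took the hull as a primitive in their calculus of regions. Bennett \cite{Bennett96} treated it as a modal operator and investigated axioms for it. Aiello and van Benthem \cite{AB02} approached convexity through a modality for betweenness.

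For one fragment there is a completeness theorem. Marti \cite{Marti20} reads a conditional $\varphi \cond \psi$ as saying that the points satisfying $\varphi$ lie in the hull of those satisfying $\varphi \land \psi$. He shows that the preferential conditional logic of Burgess \cite{Burgess81} and Veltman \cite{Veltman85} is complete for finite subsets of the plane under this reading. He singles out an analogue of the theorem of McKinsey and Tarski for the whole plane as the most interesting next step, and he asks how the conditional relates to richer modal languages for convexity. Here we study the whole plane in the language that corresponds exactly to that of McKinsey and Tarski, with the Boolean connectives and one diamond for the hull.

The known results on decidability leave a gap around this language. First-order theories of regions with a predicate for convexity are undecidable \cite{Davis06,NP10}, and so is the first-order theory of betweenness in the plane with a free unary predicate \cite{KMV13}. Without quantifiers, the results for the plane are positive. Davis, Gotts and Cohn \cite{DGC99} decide networks of topological relations and convexity constraints. Bukh and Jeffs \cite{BJ23} decide which Boolean patterns can be realized by bounded convex sets that are all closed or all open. As far as we know, it has been open whether the logic of the hull operator is decidable, and whether it can be axiomatized.

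Two examples show what the language can say. If $\Diamond p \to p$ and $\Diamond \neg p \to \neg p$ hold everywhere, and $p$ is neither empty nor the whole plane, then $p$ is a half-plane. If $p$, $q$ and $r$ are half-planes, the boundaries of $p$ and $r$ cross, and
\begin{equation} \label{intro mid}
 (p \land r \to q) \land (q \to p \lor r)
\end{equation}
holds everywhere, then the boundary of $q$ passes through the crossing point. One can thus describe finite configurations of lines. By itself this does not lead beyond the decidable theory of the real field. The difficulty in going further is that the diamond only produces convex sets. A formula mentions finitely many of them, and these cut any line into boundedly many intervals. Hence they cannot mark out the rows and columns of an infinite grid, as is done in reductions from tiling problems.

Our main result, Theorem~\ref{main theorem}, is that for every $n \geq 2$ the formulas valid in $\R^n$ do not form a recursively enumerable set. Consequently no effective proof system is sound and complete for them. This is not caused by pathological sets, because it holds for every class of sets that contains the convex polyhedra. It also holds when the connectives are interpreted in the algebra of regular closed regions, as is usual in qualitative spatial reasoning.

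The proof has three steps:
\begin{enumerate}
 \item We show that the truth of one formula at one point can impose conditions on the whole space, and that such conditions can fix a system of coordinates.
 \item We force finitely many convex sets to have a long sequence of edges in prescribed positions along a parabola.
 \item We store the counters of a machine in the heights of further edges, and update them by incidences with the edges from the second step.
\end{enumerate}

The first step rests on Carath\'eodory's theorem and on the classical construction of coordinates from incidences. Convexity constraints have been used for such constructions before, in \cite{DGC99}.

The second step is the core of the argument. No formula can address an individual edge of a convex set. But a condition like \eqref{intro mid} acts on all edges at once, and it forces each new edge to lie on a line through crossing points of earlier edges. This locates only a short piece of the new edge. To prolong it we use a single application of the hull, which says that the set has no extreme point in a certain wedge. Alternating these two arguments yields edges arbitrarily far out. We reuse the propositional letters periodically along the way. A periodic use of letters also occurs in the undecidability proofs for connectedness constraints in \cite{KNPZ13}.

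In the third step a counter with value $m$ is represented by an edge that is raised by $2^{-m}$. This way of coding counters is familiar from hybrid systems \cite{HKPV98}. Halving and doubling the displacement are incidences of three lines.

Section~\ref{convex sets} collects the geometry that we need. Section~\ref{logic} defines the logic and reduces it to systems of conditions, and Section~\ref{coordinates} sets up coordinates. Section~\ref{encoding} associates systems with counter machines. Section~\ref{representation} turns runs into solutions, and Section~\ref{recovery} turns solutions into runs. Section~\ref{euclid} derives the main result, applies it to conditional logic, and shows that it fails on the line.

\section{Convex sets}
\label{convex sets}

\subsection{Basic facts}

We write $\co(X)$, $\cl(X)$ and $\inte(X)$ for the convex hull, the closure and the interior of $X \subseteq \R^n$, and $\cco(X)$ for $\cl(\co(X))$. A \emph{body} is a closed convex set with non-empty interior. Bodies may be unbounded.

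The following standard facts are used without comment \cite{Klee57,Rockafellar70}. A convex set has a nowhere dense boundary and the same interior as its closure. If finitely many bodies have a common interior point, then their intersection is the closure of the intersection of their interiors. A body that contains a ray is closed under translations in the direction of the ray. A body that contains no line is the convex hull of its extreme points and extreme rays.

The first two lemmas are also classical.

\begin{lemma} \label{caratheodory}
Let $X \subseteq \R^n$ and $e \in \co(X)$. For every $b \in \R^n$ there is a set $X' \subseteq X$ of at most $n$ points with $e \in \co(X' \cup \{b\})$. If $\co(X)$ has empty interior, then there is such a set with $e \in \co(X')$.
\end{lemma}
\begin{proof}
By Carath\'eodory's theorem $e$ lies in a simplex with vertices in $X$. We are done if the simplex has at most $n$ vertices, which is the case if $\co(X)$ has empty interior. Otherwise we may assume $b \neq e$. The ray from $b$ through $e$ leaves the simplex at a point $e'$ of some facet, and $e$ lies between $b$ and $e'$.
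\end{proof}

\begin{lemma} \label{milman}
If $Y \subseteq \R^n$ is closed, then every extreme point of $A = \cco(Y)$ belongs to $Y$.
\end{lemma}
\begin{proof}
Let $e \in A \setminus Y$, and let $B$ be a closed ball around $e$ that misses $Y$. Consider a point $e'$ in the interior of $B$ that is a convex combination of $y_1,\dots,y_k \in Y$. The segments from $e'$ to the $y_i$ cross the sphere $\partial B$ in points of $A$. Rescaling the coefficients shows that $e'$ is a convex combination of these points. The set $\co(A \cap \partial B)$ is compact and $e$ is a limit of such points $e'$. Thus $e \in \co(A \cap \partial B)$, and $e$ is not extreme.
\end{proof}

A subset of the plane is \emph{upward closed} if it is closed under translations in the direction $(0,1)$.

\begin{lemma} \label{three points}
If a non-vertical line $L$ contains three boundary points of an upward closed body $A \subseteq \R^2$, then no point of $A$ lies strictly below $L$.
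\end{lemma}
\begin{proof}
The body contains a point strictly above $L$. If it also contained a point strictly below $L$, then the middle boundary point would be interior to the hull of these two points and the two outer boundary points.
\end{proof}

\subsection{Lines along a parabola}

For $t \in \Z$ and $c \in \R$ let $L(t,c)$ be the line $y = 2tx - t^2 + c$, and let $H(t,c)$ be the closed half-plane above it. We call $t$ the \emph{level} and $c$ the \emph{height} of the line. On $L(t,c)$ we have $y - x^2 = c - (x-t)^2$, so the line is tangent to the parabola $y = x^2 + c$ at $x = t$.

Near level $t$ we use the affine coordinates $x_t = x - t$ and $y_t = y - 2tx + t^2$. They satisfy $y_t - x_t^2 = y - x^2$, and $L(t+k,c)$ has the equation
\begin{equation} \label{local equation}
 y_t = 2k x_t - k^2 + c.
\end{equation}
In particular, incidences between the lines are invariant under shifting all levels by the same integer. Three consequences of \eqref{local equation} are needed. First,
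\begin{equation} \label{concurrent}
 L(t-1,a),\ L(t,b) \mbox{ and } L(t+1,c) \mbox{ have a common point} \quad \mbox{iff} \quad a - 2b + c = 2.
\end{equation}
Second,
\begin{equation} \label{crossing}
 L(t-1,a) \mbox{ meets } L(t,b) \mbox{ at } x_t = (a - b - 1)/2.
\end{equation}
Third, $L(t,20)$ passes through the crossing points of the following four pairs of lines:
\begin{equation} \label{table}
\begin{array}{c|c|c|c}
 x_t = -5 & x_t = -9/2 & x_t = -4 & x_t = 5 \\ \hline
 L(t-8,4) & L(t-5,0) & L(t-5,5) & L(t+2,4) \\
 L(t-2,4) & L(t-4,0) & L(t-3,5) & L(t+8,4)
\end{array}
\end{equation}
In each column the $x$-coordinate of the crossing point differs by at most $3$ from the levels of both lines.

\section{The modal logic of the convex hull}
\label{logic}

\subsection{Syntax and semantics}

Formulas are generated from propositional letters $p$ by the grammar
\[
 \varphi ::= p \mid \top \mid \neg \varphi \mid \varphi \land \varphi \mid \Diamond \varphi,
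\]
with the usual abbreviations $\bot$, $\lor$ and $\to$. A formula without $\Diamond$ is \emph{Boolean}. A valuation $V$ assigns a subset of $\R^n$ to every letter. There are two ways to extend it to a value $\ext{\varphi} \subseteq \R^n$ for every formula, and in both $\ext{\top} = \R^n$.

In the \emph{point semantics} the Boolean connectives are the set-theoretic operations, and $\ext{\Diamond \varphi} = \co(\ext{\varphi})$.

In the \emph{region semantics} every $V(p)$ has to be regular closed, that is, equal to the closure of its interior. The clauses are
\[
 \ext{\neg \varphi} = \cl(\R^n \setminus \ext{\varphi}), \qquad
 \ext{\varphi \land \psi} = \cl(\inte(\ext{\varphi} \cap \ext{\psi})), \qquad
 \ext{\Diamond \varphi} = \cco(\ext{\varphi}).
\]
In both semantics disjunction is union, and $\ext{\varphi \to \psi} = \R^n$ iff $\ext{\varphi} \subseteq \ext{\psi}$.

A valuation \emph{satisfies} $\varphi$ if $\ext{\varphi} \neq \emptyset$. Let $\A$ be a family of subsets of $\R^n$, which in the region semantics are assumed to be regular closed. A formula is \emph{valid over} $\A$ if it has the value $\R^n$ under every valuation into $\A$. Equivalently, no such valuation satisfies its negation.

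\subsection{Systems of conditions}

A \emph{system} consists of finitely many letters, some of which are marked as \emph{flat}, and of finitely many \emph{conditions} of the forms
\[
 \alpha \leq \beta, \qquad \alpha \leq \Diamond \beta, \qquad \alpha \neq 0,
\]
where $\alpha$ and $\beta$ are Boolean formulas in these letters. We call conditions of the first form \emph{inclusions} and conditions of the second form \emph{hull conditions}. An \emph{assignment} in $\R^n$ maps every letter of the system to a body, and every flat letter to a closed half-space.

To handle both semantics at once we define an open \emph{inner value} $\alpha^-$ and a closed \emph{outer value} $\alpha^+$ for every Boolean formula:
\[
 p^- = \inte(V(p)), \quad p^+ = \cl(V(p)), \quad \top^\pm = \R^n, \quad
 (\neg \alpha)^\pm = \R^n \setminus \alpha^\mp, \quad
 (\alpha \land \beta)^\pm = \alpha^\pm \cap \beta^\pm.
\]
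By induction, $\alpha^- \subseteq \ext{\alpha} \subseteq \alpha^+$ holds in both semantics. If the letters have convex values, then $\alpha^+ \setminus \alpha^-$ is nowhere dense, since it is covered by their boundaries. Hence, under an assignment, the value of $\alpha$ in the region semantics is $\cl(\alpha^-)$, and an inclusion that holds in the point semantics also holds in the region semantics.

An assignment is a \emph{solution} if in both semantics the three forms of conditions hold in the sense that
\[
 \ext{\alpha} \subseteq \ext{\beta}, \qquad \ext{\alpha} \subseteq \ext{\Diamond \beta}, \qquad \alpha^- \neq \emptyset.
\]
It is a \emph{weak solution} if they hold in the sense that
\[
 \alpha^- \subseteq \beta^+, \qquad \alpha^- \subseteq \cco(\beta^+), \qquad \alpha^- \neq \emptyset.
\]

The language has no universal modality. Nevertheless it can express systems.

\begin{theorem} \label{translation}
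From a system $\Gamma$ and a dimension $n \geq 1$ one can compute a formula $\Phi$ with the following properties:
\begin{enumerate}
 \item Every solution of $\Gamma$ in $\R^n$ extends to a valuation that satisfies $\Phi$ in both semantics and maps the additional letters to cubes.
 \item If some valuation in $\R^n$ satisfies $\Phi$ in one of the two semantics, then $\Gamma$ has a weak solution in $\R^n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Add to $\Gamma$ the condition $p \neq 0$ for every letter and the condition $\neg p \neq 0$ for every flat letter. All assignments meet these conditions. For letters $\bar q = (q_0,\dots,q_n)$ and a formula $\chi$ put
\[
 \sigma(\bar q,\chi) = \Diamond \bigvee_{i} q_i \;\land\; \bigwedge_{i} \neg \Diamond \Big(\chi \lor \bigvee_{j \neq i} q_j\Big).
\]
We claim that if $\sigma(\bar q,\chi)$ is satisfied, then $\ext{\chi}$ is empty and the hull of $X = \bigcup_i V(q_i)$ has non-empty interior. Take a point $e$ in the value of $\sigma(\bar q,\chi)$, and in the region semantics take an interior point. Then $e \in \co(X)$, but for no $i$ is $e$ in the hull of $\ext{\chi} \cup \bigcup_{j \neq i} V(q_j)$. Any $n$ points of $X$ lie in $\bigcup_{j \neq i} V(q_j)$ for some $i$. So the claim follows from Lemma~\ref{caratheodory}.

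Choose fresh letters $\bar q$, and further fresh letters $\bar q^\alpha$ and $u^\alpha$ for every condition $\alpha \neq 0$. Let $\gamma$ be the conjunction of
\begin{itemize}
 \item $\Diamond p \to p$ for every letter of $\Gamma$, and $\Diamond \neg p \to \neg p$ for every flat letter,
 \item $\alpha \to \beta$ for every inclusion, and $\alpha \to \Diamond \beta$ for every hull condition,
 \item $(\Diamond \bigvee_i q_i^\alpha) \to \alpha$ for every condition $\alpha \neq 0$.
\end{itemize}
Define
\[
 \Phi = \sigma(\bar q,\neg \gamma) \land \bigwedge_{\alpha \neq 0} \Big( \Diamond (\sigma(\bar q^\alpha,\bot) \lor u^\alpha) \land \neg \Diamond u^\alpha \Big).
\]

Suppose that $\Phi$ is satisfied. By the claim $\ext{\gamma} = \R^n$. Moreover, every $\sigma(\bar q^\alpha,\bot)$ is satisfied, because otherwise the conjunct for $\alpha$ would have the empty value. By the claim again, $\ext{\alpha}$ has non-empty interior for every condition $\alpha \neq 0$. Thus the letters of $\Gamma$ denote convex sets with non-empty interior. For a flat letter $p$, the sets $\ext{p}$ and $\ext{\neg p}$ are convex, cover the space and have disjoint non-empty interiors. By separation the closure of $\ext{p}$ is a half-space. Replacing the values of the letters by their closures changes no inner or outer value. Since $\alpha^- \subseteq \ext{\alpha} \subseteq \alpha^+$ and $\alpha^+ \setminus \alpha^-$ is nowhere dense, the closures form a weak solution.

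Conversely, let a solution be given and fix a point $e$. Interpret the $q_i$ as small cubes around the vertices of a simplex with barycentre $e$. Interpret the $q^\alpha_i$ in the same way for a simplex inside an open ball contained in $\alpha^-$. Then $\ext{\gamma} = \R^n$, and the value of $\sigma(\bar q,\neg\gamma)$ is a neighbourhood of $e$. The value of $\sigma(\bar q^\alpha,\bot)$ contains a cube that misses $e$. Let $V(u^\alpha)$ be the reflection of this cube in $e$. Then the value of every conjunct of $\Phi$ is a neighbourhood of $e$.
\end{proof}

For a Boolean formula $\rho$ and letters $v_1,v_2,v_3$ we write $\rho : \Mid(v_1,v_2,v_3)$ for the pair of inclusions
\[
 \rho \land v_1 \land v_3 \leq v_2, \qquad \rho \land v_2 \leq v_1 \lor v_3.
\]
We omit $\rho$ if it is $\top$. These inclusions hold if the letters denote half-spaces $\{f_i \geq 0\}$, for affine functions $f_i$ such that $f_2$ is a positive combination of $f_1$ and $f_3$. In particular they hold for the half-planes above three concurrent lines with increasing slopes. The next lemma is a local converse.

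\begin{lemma} \label{pinning}
Let $V$ be a weak solution of $\rho : \Mid(v_1,v_2,v_3)$, and let $e \in \rho^-$. Suppose that near $e$ two of the bodies $A_i = V(v_i)$ coincide with half-spaces that are bounded by distinct hyperplanes through $e$. Then $e$ is a boundary point of the third body.
\end{lemma}
\begin{proof}
Near $e$ we have $\inte(A_1) \cap \inte(A_3) \subseteq A_2$ and $\inte(A_2) \subseteq A_1 \cup A_3$. The two hyperplanes cut a small ball around $e$ into four open sectors. It suffices to find one sector that is contained in the third body and one that misses its interior. If the third body is $A_2$, take the sector inside both half-spaces and the sector outside both. If it is $A_3$, take the sector in $A_2 \setminus A_1$ and the sector in $A_1 \setminus A_2$. The case of $A_1$ is symmetric.
\end{proof}

\section{Coordinates}
\label{coordinates}

Consider the linear forms $x$ and $f_k = y + kx$ for $0 \leq k \leq 16$. For each of these forms $f$ and each integer $i$ with $|i| \leq 100$ we introduce a flat letter $[f \geq i]$. Its \emph{standard value} is the half-space that its name suggests, where $x$ and $y$ are the first two coordinates of $\R^n$. The \emph{frame} is the system with the following conditions, for all indices for which the letters exist:
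\begin{itemize}
 \item[(F1)] $[f \geq i+1] \leq [f \geq i]$ and $[f \geq i] \land \neg [f \geq i+1] \neq 0$.
 \item[(F2)] $\alpha \land \beta \neq 0$, where $\alpha$ is $[x \geq 0]$ or its negation and $\beta$ is $[y \geq 0]$ or its negation.
 \item[(F3)] $\Mid([f_k \geq i], [f_{k+1} \geq i+j], [x \geq j])$.
\end{itemize}
The standard values form a solution, and it is essentially the only one.

\begin{proposition} \label{frame}
For every weak solution of the frame there are affine coordinates in which all letters have their standard values.
\end{proposition}
\begin{proof}
By (F1) the half-spaces that belong to one form are strictly nested, and hence parallel. By (F2) those for $x$ are not parallel to those for $y = f_0$. So we can choose coordinates in which $[x \geq j]$ and $[y \geq i]$ denote half-spaces $\{x \geq a_j\}$ and $\{y \geq b_i\}$, with $a_0 = b_0 = 0$ and $a_1 = b_1 = 1$.

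By (F3) and Lemma~\ref{pinning} the boundary of $[f_1 \geq i+j]$ contains $\{x = a_j,\ y = b_i\}$, and (F3) also determines on which side of its boundary the half-space lies. The two cases with $\{i,j\} = \{0,1\}$ show that $[f_1 \geq 1]$ is standard. Hence every $[f_1 \geq l]$ denotes a half-space $\{x + y \geq c_l\}$, and $a_j + b_i = c_{i+j}$. Taking $i = 0$ or $j = 0$ gives $a_l = b_l = c_l$. Taking $i = 1$ then gives $a_{j+1} = a_j + 1$. Thus the letters for $x$, $f_0$ and $f_1$ are standard.

If the letters for $f_k$ are standard, then the boundary of $[f_{k+1} \geq l]$ contains $\{x = j,\ f_k = l - j\}$ for $j = 0$ and for at least one $j \in \{-1,1\}$. So this letter is standard as well.
\end{proof}

For $-8 \leq t \leq 0$ and $c \in \{0,\dots,6\}$ the half-plane $H(t,c)$ is the standard value of $[f_{-2t} \geq c - t^2]$. We write $[H(t,c)]$ for this letter. We also use formulas for a vertical half-strip and for the unit square:
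\[
 O = [x \geq 0] \land \neg[x \geq 1] \land [y \geq 30], \qquad
 Q = [x \geq 0] \land \neg[x \geq 1] \land [y \geq 0] \land \neg [y \geq 1].
\]

\begin{remark} \label{border}
For finite computations we need a movable right border. The \emph{extended frame} has three more flat letters $z$, $z'$ and $z''$, with the conditions
\begin{gather*}
 z \leq [x \geq 0], \qquad z' \leq [x \geq 0], \qquad z'' \leq [f_1 \geq 0], \\
 \Mid([y \geq 0],z'',z), \qquad \Mid([y \geq 50],z'',z').
\end{gather*}
Inclusion between half-spaces makes them parallel. So by Lemma~\ref{pinning}, in every weak solution there is a real $\xi \geq 50$ such that $z$, $z'$ and $z''$ denote $\{x \geq \xi\}$, $\{x \geq \xi - 50\}$ and $\{x + y \geq \xi\}$. Conversely, every $\xi \geq 50$ gives a solution.
\end{remark}

\section{Encoding of counter machines}
\label{encoding}

\subsection{Counter machines}

It is convenient to use machines that change both counters in every step. A \emph{machine} has a finite set of \emph{instructions} with a successor relation $\rightarrow$. Each instruction $\tau$ has an \emph{effect} $d(\tau) = (d_1(\tau),d_2(\tau)) \in \{-1,1\}^2$ and a set $Z(\tau) \subseteq \{1,2\}$ of \emph{tested} counters. Some instructions are \emph{accepting}. There is an \emph{initial} instruction $\iota$ with effect $(-1,-1)$ and an instruction $\iota'$ with effect $(1,1)$, such that $\iota \rightarrow \iota' \rightarrow \iota$. These two are not accepting and test no counter.

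A \emph{run} is a finite or infinite sequence $\iota = \tau_0 \rightarrow \tau_1 \rightarrow \cdots$ such that the counter values
\[
 (m^1_t,m^2_t) = d(\tau_1) + \dots + d(\tau_t)
\]
are non-negative, and $m^i_t = 0$ whenever $i \in Z(\tau_t)$. A run is \emph{recurrent} if it contains infinitely many blocks of $50$ consecutive accepting instructions.

\begin{lemma} \label{machines}
There are a $\Sigma^1_1$-hard set $E \subseteq \N$, a $\Sigma^0_1$-hard set $E' \subseteq \N$ and computable sequences of machines $M_k$ and $M'_k$ with the following properties:
\begin{enumerate}
 \item If $k \in E$ then $M_k$ has a recurrent run. Otherwise no run of $M_k$ contains infinitely many accepting instructions.
 \item If $k \in E'$ then $M'_k$ has a recurrent run. Otherwise no run of $M'_k$ contains an accepting instruction.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider ordinary two-counter machines that start with empty counters. It is $\Sigma^1_1$-hard to decide whether a nondeterministic such machine has a computation that visits a designated state infinitely often \cite{AH94}. It is $\Sigma^0_1$-hard to decide whether a deterministic one halts \cite{Minsky67}. In the second case, let the halting state loop and take it as the designated state.

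To bring these machines into our form, double the counter values and spend two steps on every original step. On a given counter the two steps have the effects $(1,1)$ for an increment, $(-1,-1)$ for a decrement, and $(1,-1)$ for no change. A test for zero is $(1,-1)$ with the counter tested in the second step, and a test for being positive is $(-1,1)$. At every visit to the designated state insert $50$ accepting instructions that alternately add and subtract $1$ on both counters. Finally, put the loop through $\iota$ and $\iota'$ at the start.
\end{proof}

\subsection{The conditions}

Fix a machine $M$. We add the following letters, none of them flat, to the frame:
\begin{itemize}
 \item $p(t,c)$ for $c \in \{0,\dots,6\} \cup \{20\}$, where we write $g(t)$ for $p(t,20)$,
 \item $r_i(t,c)$ for $i \in \{1,2\}$ and $c \in \{0,1,2\}$,
 \item $s(t,\tau)$ for every instruction $\tau$,
 \item a single letter $w$.
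\end{itemize}
Here $t$ ranges over the integers, but \emph{letters whose levels $t$ agree modulo $100$ are identified}. Hence there are only finitely many letters, and only finitely many conditions below.

The idea is that $p(t,c)$ has an edge on $L(t,c)$, and that $r_i(t,c)$ has an edge on $L(t,c + 2^{-m^i_t})$. The formula
\[
 \hat s(t,\tau) = s(t,\tau) \land \neg g(t)
\]
is meant to hold below the line $L(t,20)$ if the instruction at time $t$ is $\tau$. The letter $w$ covers the times at which the machine does not accept.

The first four conditions build the edges. The formula $\omega$ in (C3) describes the part of the plane that lies outside of the computation, and it is specified below.
\begin{itemize}
 \item[(C1)] $O \leq v$ for every letter $v$ that is not flat.
 \item[(C2)] $\Mid(p(t_1,c_1),p(t_2,c_2),p(t_3,c_3))$ whenever $t_1 < t_2 < t_3 \leq t_1 + 8$ and the three lines $L(t_j,c_j)$ have a common point.
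 \item[(C3)] $v \leq \Diamond\big(v \land (g(t-1) \lor g(t+1) \lor \omega)\big)$, where $v$ is $p(t,c)$ with $c \leq 6$, or $r_i(t,c)$.
 \item[(C4)] $v \leq h$ and $h \land [x \geq t-6] \land \neg [x \geq t+6] \leq v$ in the following two cases. Either $-8 \leq t \leq 0$, $c \leq 6$, $v = p(t,c)$ and $h = [H(t,c)]$. Or $t = 0$, $v = r_i(0,c)$ and $h = [H(0,c+1)]$.
\end{itemize}
The next five conditions describe the machine.
\begin{itemize}
 \item[(C5)] $g(t) \leq s(t,\tau)$ for all $\tau$, and $p(t+5,0) \leq \bigvee_\tau s(t,\tau)$.
 \item[(C6)] $Q \leq s(0,\iota)$, and $\hat s(t-1,\tau) \land \hat s(t,\tau') \leq \bot$ unless $\tau \rightarrow \tau'$.
 \item[(C7)] For all $b,c \in \{0,1,2\}$,
 \begin{align*}
  & \hat s(t,\tau) : \Mid\big(r_i(t-1,b),\ r_i(t,c),\ p(t+1,2+2c-b)\big) && \mbox{if } d_i(\tau) = 1, \\
  & \hat s(t,\tau) : \Mid\big(p(t-2,2+2b-c),\ r_i(t-1,b),\ r_i(t,c)\big) && \mbox{if } d_i(\tau) = -1.
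 \end{align*}
 \item[(C8)] $p(t,1) \leq r_i(t,0)$, and $\hat s(t,\tau) \land r_i(t,0) \leq p(t,1)$ if $i \in Z(\tau)$.
 \item[(C9)] $\hat s(t,\tau) \leq w$ if $\tau$ is not accepting.
\end{itemize}
The heights $2+2c-b$ and $2+2b-c$ in (C7) lie between $0$ and $6$. They are chosen such that, by \eqref{concurrent}, for every real $\lambda$ each of the following triples of lines is concurrent:
\begin{equation} \label{update}
\begin{array}{lll}
 L(t-1,b+\lambda), & L(t,c+\lambda/2), & L(t+1,2+2c-b); \\[2pt]
 L(t-2,2+2b-c), & L(t-1,b+\lambda), & L(t,c+2\lambda).
\end{array}
\end{equation}

Let $\kappa$ be the conjunction of the $100$ letters $p(t,0)$. We define two systems. The system $\Ginf(M)$ consists of the frame, of (C1)--(C9) with $\omega = \neg[x \geq -50]$, and of
\begin{itemize}
 \item[(Rec)] $\top \leq \Diamond\big((\kappa \land \neg w) \lor \neg [x \geq 0]\big)$.
\end{itemize}
The system $\Gfin(M)$ consists of the extended frame, of (C1)--(C9) with $\omega = \neg[x \geq -50] \lor z$, and of
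\begin{itemize}
 \item[(Acc)] $\kappa \land \neg w \land [x \geq 1] \land \neg z' \neq 0$.
\end{itemize}

\section{Representation of runs in the plane}
\label{representation}

In this section we construct the intended solutions.

\begin{theorem} \label{runs to solutions}
Let $n \geq 2$. If $M$ has a recurrent run, then $\Ginf(M)$ has a solution in $\R^n$, and $\Gfin(M)$ has a solution in $\R^n$ that consists of polyhedra.
\end{theorem}

It suffices to treat the plane, since multiplying all bodies by $\R^{n-2}$ preserves solutions. Fix a recurrent run, and extend it to negative times by repeating the loop through $\iota$ and $\iota'$. The counters then have the value $1$ at odd and the value $0$ at even negative times. Let $J$ be the set of all $t$ such that $\tau_{t'}$ is accepting whenever $|t' - t| < 24$. This set is unbounded above.

Put $K = \bigcap_{t \in \Z} H(t,-101)$. This body contains every point with $y - x^2 \geq -101$, and all its points satisfy $y - x^2 \geq -101 - 1/4$. For $c \leq 20$ we call $K \setminus H(t,c)$ a \emph{cap at level $t$}. Such a cap is bounded, and its points satisfy $(x-t)^2 < 121 + 1/4$. So it lies in the strip $|x - t| < 12$.

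We give the letters of the frame their standard values. The other letters are obtained from $K$ by cutting off caps. With $t'$ ranging over the integers congruent to $t$ modulo $100$, define
\begin{align*}
 V(p(t,c)) &= K \cap \bigcap_{t'} H(t',c), &
 V(r_i(t,c)) &= K \cap \bigcap_{t'} H(t',c + 2^{-m^i_{t'}}), \\
 V(s(t,\tau)) &= K \cap \bigcap_{t' \,:\, \tau_{t'} \neq \tau} H(t',20), &
 V(w) &= K \cap \bigcap_{j \in J} H(j,20).
\end{align*}
All these sets contain the points with $y - x^2 \geq 20$. In particular they are bodies that contain $\ext{O}$.

\begin{lemma} \label{inclusions hold}
All inclusions among (C1)--(C9) hold in the point semantics.
\end{lemma}
\begin{proof}
We have just seen (C1). Outside of $K$ the left side of each of the other inclusions is false. For the second part of (C4) and the first part of (C6) this is because their left sides imply $y - x^2 \geq -36$. These two inclusions hold because in addition their left sides meet no cap that is removed from the right side. The first part of (C4) is immediate.

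For the remaining inclusions consider a point $(x,y) \in K$. Each of them is invariant under shifting its levels by $100$, and its levels are within distance $8$ of one of them, say $t$. So we may assume $|x - t| \leq 50$. Then the point lies in no cap at a level that is congruent to, but different from, one of the levels in the inclusion. Therefore each letter $p(t',c)$ or $r_i(t',c)$ in the inclusion holds at the point iff the point lies in $H(t',c)$ or $H(t',c+2^{-m^i_{t'}})$, respectively. Likewise, $s(t',\tau)$ holds iff $\tau = \tau_{t'}$ or the point lies in $H(t',20)$. In particular $\hat s(t',\tau)$ implies $\tau = \tau_{t'}$.

Now (C2) holds since the three lines are concurrent, (C5) is immediate, and (C6) holds since $\tau_{t-1} \rightarrow \tau_t$. Condition (C7) follows from \eqref{update} with $\lambda = 2^{-m^i_{t-1}}$. Condition (C8) holds since $2^{-m^i_t} \leq 1$, with equality if the counter is tested. For (C9), suppose that $\hat s(t,\tau)$ holds and $\tau$ is not accepting. Then the point lies in a cap at level $t$, and $t$ has distance at least $24$ from $J$. So the point lies in no cap at a level in $J$, and $w$ holds.
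\end{proof}

\begin{lemma} \label{vertices}
Let $v$ and $t$ be as in (C3). Every extreme point of $V(v)$ lies in $V(g(t-1))$ or in $V(g(t+1))$.
\end{lemma}
\begin{proof}
Take a point of $V(v)$ that lies in neither set. We may again assume $|x - t| \leq 50$. Then the point lies strictly below both $L(t-1,20)$ and $L(t+1,20)$, which by \eqref{local equation} means $y_t < 19 - 2|x_t|$. Since it lies in $V(v)$ we also have $y_t \geq 0$. Hence $|x_t| < 19/2$ and $y - x^2 = y_t - x_t^2 > -91$. So the point is interior to $K$, and near the point $V(v)$ coincides with a half-plane. Thus the point is not extreme.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{runs to solutions}]
We start with $\Ginf(M)$. By Lemma~\ref{inclusions hold} only the hull conditions remain. The boundary of $V(v)$ is the graph of a convex function of quadratic growth. So $V(v)$ contains no line and has no extreme ray, and it is the hull of its extreme points. By Lemma~\ref{vertices} condition (C3) holds in the point semantics. It also holds in the region semantics. Indeed, the bodies have common interior points in $\ext{O}$, so the values of $v \land g(t \pm 1)$ are the same in both semantics.

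For $t \in J$ the point $(t,t^2+1)$ lies in $(\kappa \land \neg w)^-$. Since $J$ is unbounded above, every point of the plane lies on a segment from one of these points to a point with $x < 0$. This proves (Rec) in both semantics.

For $\Gfin(M)$ choose $t \in J$ with $t > 1$, put $\xi = t + 51$, and interpret $z$, $z'$ and $z''$ as in Remark~\ref{border}. Intersect the values of all letters that are not flat with the strip $-100 \leq x \leq \xi + 1$. They become polyhedra, because within the strip only finitely many of the defining half-planes matter. The inclusions are unaffected inside the strip. Outside of it their left sides are false. The point $(t,t^2+1)$ witnesses (Acc).

Finally, consider (C3). The truncated $V(v)$ is the hull of its vertices and its two vertical edges. The vertical edges lie in the open set $\omega^-$, so they belong to the value of $v \land \omega$ in both semantics. The other vertices are covered by Lemma~\ref{vertices}, as before.
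\end{proof}

\section{Recovering runs from solutions}
\label{recovery}

We now show that the conditions leave enough rigidity to read off a run from any weak solution.

\begin{theorem} \label{solutions to runs}
Let $n \geq 2$.
\begin{enumerate}
 \item If $\Ginf(M)$ has a weak solution in $\R^n$, then $M$ has a run with infinitely many accepting instructions.
 \item If $\Gfin(M)$ has a weak solution in $\R^n$, then $M$ has a run that contains an accepting instruction.
\end{enumerate}
\end{theorem}

Fix a weak solution of one of the two systems, and choose coordinates as in Proposition~\ref{frame}. For $\Gfin(M)$ let $\xi$ be as in Remark~\ref{border}, and note that $\xi \geq 51$ by (Acc). For $\Ginf(M)$ put $\xi = \infty$. In both cases $\omega^+$ is the set of points with $x \leq -50$ or $x \geq \xi$.

By (C1) the value of every letter that is not flat contains $(0,1) \times (30,\infty) \times \R^{n-2}$. Being a body, it is therefore the product of an upward closed body in the plane with $\R^{n-2}$. The flat letters denote products as well. Interiors, closures and hulls commute with such products, so we may assume $n = 2$.

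We denote the values of the letters by the corresponding capitals, as in $P(t,c)$, $G(t)$, $R_i(t,c)$, $S(t,\tau)$ and $W$. A body $A$ \emph{follows} the line $L(t,c)$ if
\[
 H(t,c) \cap \{|x - t| \leq 6\} \subseteq A \subseteq H(t,c).
\]
Such a body coincides with $H(t,c)$ near every point with $|x - t| < 6$, which is what Lemma~\ref{pinning} requires. Figure~\ref{local picture} shows the lines that occur in the next three lemmas.

\begin{figure}
\begin{center}
\begin{tikzpicture}[xscale=0.45,yscale=0.1]
 \fill[black!8] (-5,20) -- (5,20) -- (0,-25) -- cycle;
 \draw[dotted] (-5,20) -- (0,-25) -- (5,20);
 \draw (-10,20) -- (10,20) node[right] {$L(t,20)$};
 \draw[dashed] (-10,-1) node[left] {$L(t+1,20)$} -- (3,25);
 \draw[dashed] (-3,25) -- (10,-1) node[right] {$L(t-1,20)$};
 \draw (-10,4) -- (10,4) node[right] {$L(t,4)$};
 \draw[very thick] (-6,4) -- (6,4);
 \node at (0,-7) {$\Theta_t$};
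\end{tikzpicture}
\end{center}
\caption{Level $t$ in the coordinates $x_t$ and $y_t$. An edge cannot end in the wedge below both dashed lines, so it contains the thick segment. The instruction at time $t$ acts in the shaded triangle.}
\label{local picture}
\end{figure}

\subsection{The edges along the parabola}

The first lemma prolongs a short piece of an edge. It is the only place where (C3) is used.

\begin{lemma} \label{prolongation}
Let $1 \leq t \leq \xi - 20$, and let $A$ be the value of a letter $v$ at level $t$ as in (C3). Assume $G(t-1) \subseteq H(t-1,20)$ and $G(t+1) \subseteq H(t+1,20)$. If $c \leq 6$ is a real number and $A$ has three boundary points on $L(t,c)$ with $|x_t| \leq 6$, then $A$ follows $L(t,c)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{three points} we have $A \subseteq H(t,c)$. Therefore $A \cap L(t,c)$ is a closed interval, and any endpoint that it has is an extreme point of $A$. By (C3) we have $A = \cco(Y)$ for the closed set
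\[
 Y = A \cap \big(G(t-1) \cup G(t+1) \cup \omega^+\big).
\]
By Lemma~\ref{milman} the endpoints of the interval lie in $Y$.

A point of $L(t,c)$ with $|x_t| \leq 6$ satisfies $y_t \leq 6 < 19 - 2|x_t|$. So it lies strictly below both $L(t-1,20)$ and $L(t+1,20)$. It does not lie in $\omega^+$ either, and thus it is not in $Y$. Hence the interval meets the segment $|x_t| \leq 6$ of the line but has no endpoint on it. So it contains the whole segment. Since $A$ is upward closed, it follows $L(t,c)$.
\end{proof}

\begin{lemma} \label{scaffold}
For $-8 \leq t \leq \xi - 20$ and $c \in \{0,\dots,6\}$ the body $P(t,c)$ follows $L(t,c)$. For $0 \leq t \leq \xi - 19$ we have $G(t) \subseteq H(t,20)$. For $0 \leq t \leq \xi - 30$ the body $G(t)$ contains the two points with $x_t = \pm 5$ and $y_t = 20$.
\end{lemma}
\begin{proof}
We first observe that if the first claim holds at the levels $t-8,\dots,t-2$, then $G(t) \subseteq H(t,20)$. Indeed, by (C2) and Lemma~\ref{pinning} the points from the first three columns of \eqref{table} are then boundary points of $G(t)$, and Lemma~\ref{three points} applies.

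We prove the first claim by induction on $t$. For $t \leq 0$ it follows from (C4). Let $t \geq 1$. By the observation and the induction hypothesis, $G(t \pm 1) \subseteq H(t \pm 1,20)$. Given $c$, let $b$ be one of the three numbers $\lfloor c/2 \rfloor$, $\lfloor c/2 \rfloor + 1$ and $\lfloor c/2 \rfloor + 2$, and put $a = 2 + 2b - c$. Then $a,b \in \{0,\dots,6\}$. By \eqref{concurrent} the lines $L(t-2,a)$, $L(t-1,b)$ and $L(t,c)$ have a common point. By \eqref{crossing} this point has
\[
 x_t = (b - c - 1)/2 \in [-2,\ 1/2].
\]
By the induction hypothesis $P(t-2,a)$ and $P(t-1,b)$ coincide with their half-planes near this point. So (C2) and Lemma~\ref{pinning} make it a boundary point of $P(t,c)$. The three choices of $b$ give three distinct points, and Lemma~\ref{prolongation} completes the induction.

The second claim now follows from the observation. The third follows from (C2) and Lemma~\ref{pinning}, applied to the first and the last column of \eqref{table}.
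\end{proof}

\subsection{The run}

Let $\Theta_t$ be the open triangle
\[
 \Theta_t = \{9|x_t| - 25 < y_t < 20\}.
\]
In the coordinates $x_t$ and $y_t$ its vertices are $(-5,20)$, $(5,20)$ and $(0,-25)$.

\begin{lemma} \label{instructions}
There is a sequence $\iota = \tau_0 \rightarrow \tau_1 \rightarrow \cdots$, defined for all integers $0 \leq t \leq \xi - 30$, such that $\Theta_t \subseteq \hat s(t,\tau_t)^-$ for $t \geq 1$.
\end{lemma}
\begin{proof}
Let $1 \leq t \leq \xi - 30$. The lower vertex of $\Theta_t$ lies on $L(t+5,0)$, at horizontal distance $5$ from the level of this line. By Lemma~\ref{scaffold} it belongs to $P(t+5,0)$. By (C5) it belongs to $S(t,\tau)$ for some $\tau$, and we let $\tau_t$ be such an instruction. The two upper vertices lie in $G(t) \subseteq S(t,\tau_t)$. So $\Theta_t$ lies in the interior of $S(t,\tau_t)$. It misses $G(t) \subseteq H(t,20)$, and hence $\Theta_t \subseteq \hat s(t,\tau_t)^-$.

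For $t \geq 2$ the triangles $\Theta_{t-1}$ and $\Theta_t$ both contain the point of the parabola $y = x^2$ with $x = t - 1/2$. So $\tau_{t-1} \rightarrow \tau_t$ by (C6). The open unit square is contained in $\Theta_1$. It is also contained in $\hat s(0,\iota)^-$, by (C6) and $G(0) \subseteq H(0,20)$. Thus $\iota \rightarrow \tau_1$.
\end{proof}

Define the integers $m^i_t$ from this sequence as in the definition of a run.

\begin{lemma} \label{counters}
For $0 \leq t \leq \xi - 30$, $i \in \{1,2\}$ and $c \in \{0,1,2\}$ the body $R_i(t,c)$ follows $L(t,c+2^{-m^i_t})$. Moreover $m^i_t \geq 0$, and $m^i_t = 0$ if $i \in Z(\tau_t)$. Hence the sequence is a run.
\end{lemma}
\begin{proof}
We use induction on $t$. For $t = 0$ the claim follows from (C4). Let $t \geq 1$, and put $\lambda = 2^{-m^i_{t-1}}$ and $\lambda' = 2^{-m^i_t}$. Then $\lambda \leq 1$, and $\lambda'$ is $\lambda/2$ or $2\lambda$, depending on $d_i(\tau_t)$.

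Fix $c$, and for $b \in \{0,1,2\}$ consider the corresponding triple of lines in \eqref{update}. One of them is $L(t,c+\lambda')$. The other two are followed by the values of the other two letters in (C7), by the induction hypothesis and Lemma~\ref{scaffold}. By \eqref{crossing} the common point of the three lines has
\[
 x_t = (b - c + \lambda - \lambda' - 1)/2 \in [-2,\ 3/4], \qquad y_t = c + \lambda' \in (0,4].
\]
So it lies in $\Theta_t \subseteq \hat s(t,\tau_t)^-$, and its $x$-coordinate differs by less than $6$ from the levels of all three lines. By (C7) and Lemma~\ref{pinning} it is a boundary point of $R_i(t,c)$. The three values of $b$ give three distinct points. By Lemma~\ref{prolongation} the body $R_i(t,c)$ follows $L(t,c+\lambda')$.

By (C8) we have $P(t,1) \subseteq R_i(t,0) \subseteq H(t,\lambda')$. Since $P(t,1)$ follows $L(t,1)$, this gives $\lambda' \leq 1$, that is, $m^i_t \geq 0$. If $\lambda' < 1$, then the point with $x_t = 0$ and $y_t = (1+\lambda')/2$ lies in $\Theta_t$ and in the interior of $R_i(t,0)$, but not in $P(t,1)$. By the second part of (C8) this is impossible if $i \in Z(\tau_t)$.
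\end{proof}

\begin{proof}[Proof of Theorem~\ref{solutions to runs}]
Consider the run that we have obtained, and let $1 \leq t \leq \xi - 30$. We claim that if $\tau_t$ is not accepting, then $(\kappa \land \neg w)^+$ has no point with $|x - t| \leq 1/2$. By (C9) we have $\Theta_t \subseteq W$. Since $W$ is upward closed, all points with $|x_t| \leq 1/2$ and $y_t \geq 0$ are interior to $W$. On the other hand, $\kappa^+ \subseteq P(t,0) \subseteq \{y_t \geq 0\}$. This proves the claim.

For $\Ginf(M)$ the run is infinite. If only finitely many of its instructions were accepting, then by the claim $x$ would be bounded above on $(\kappa \land \neg w)^+$. The closed hull in (Rec) would then be contained in a half-plane, which is a contradiction.

For $\Gfin(M)$, condition (Acc) provides a point of $(\kappa \land \neg w)^+$ with $1 \leq x \leq \xi - 50$. If $t$ is an integer nearest to $x$, then $\tau_t$ is accepting by the claim.
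\end{proof}

\section{Non-axiomatizability for Euclidean convexity}
\label{euclid}

We can now prove the main result. A set is \emph{semialgebraic} if it is defined by a Boolean combination of polynomial inequalities, and \emph{semilinear} if the polynomials can be taken of degree one.

\begin{theorem} \label{main theorem}
Let $n \geq 2$, and let $\A$ be a family of subsets of $\R^n$. The following hold in the point semantics and in the region semantics.
\begin{enumerate}
 \item If $\A$ contains all bodies, then validity over $\A$ is $\Pi^1_1$-hard. In the region semantics, validity over all regular closed sets is $\Pi^1_1$-complete.
 \item If $\A$ contains all polyhedral bodies, then validity over $\A$ is $\Pi^0_1$-hard. It is $\Pi^0_1$-complete if $\A$ is the family of all semilinear sets or of all semialgebraic sets, restricted to the regular closed ones in the region semantics.
\end{enumerate}
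In particular, in none of these cases is the set of valid formulas recursively enumerable.
\end{theorem}
\begin{proof}
Take the machines from Lemma~\ref{machines}. Let $\Phi_k$ and $\Phi'_k$ be the formulas that Theorem~\ref{translation} assigns to $\Ginf(M_k)$ and $\Gfin(M'_k)$. If $k \in E$, then by Theorems \ref{runs to solutions} and~\ref{translation} the formula $\Phi_k$ is satisfied by a valuation that consists of bodies. If $k \notin E$, then by Theorems \ref{solutions to runs} and~\ref{translation} it is satisfied by no valuation at all. So, if $\A$ contains all bodies, then $\neg \Phi_k$ is valid over $\A$ iff $k \notin E$. In the same way, if $\A$ contains all polyhedral bodies, then $\neg \Phi'_k$ is valid over $\A$ iff $k \notin E'$. This proves the lower bounds.

For the upper bound in the first item, code a regular closed set by the collection of open balls with rational centre and radius that it contains. The code of a conjunction is the intersection of the codes. The code of a negation consists of the balls that are disjoint from all balls in the given code, and a collection of balls is a code iff applying this operation twice returns it. A ball belongs to the code of a closed hull iff each of its rational points can be approximated by rational convex combinations of centres of balls in the given code. All these operations are arithmetical, so satisfiability is $\Sigma^1_1$.

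For the upper bound in the second item, fix a formula, and for each of its letters fix a Boolean combination of polynomial or linear inequalities with indeterminate coefficients. Closure, interior and, by Carath\'eodory's theorem, the hull are first-order definable over the real field. Hence the statement that some choice of coefficients yields an admissible valuation that satisfies the formula is a first-order sentence about this field. Its truth is decidable by Tarski's theorem \cite{Tarski51}. Enumerating the Boolean combinations shows that satisfiability is recursively enumerable.
\end{proof}

The only hull conditions in $\Gfin(M)$ are those in (C3), and they have the shape of conditionals. This lets us transfer the result to a small extension of the language of \cite{Marti20}. Consider Boolean combinations of statements $\alpha \cond \beta$ and $\mathrm{convex}(\alpha)$, where $\alpha$ and $\beta$ are Boolean formulas that are evaluated in the point semantics on $\R^2$. The statement $\mathrm{convex}(\alpha)$ is true if $\ext{\alpha}$ is convex. For the conditional we use the clause that Marti gives for possibly infinite sets:
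\begin{quote}
$\alpha \cond \beta$ is true iff every convex set $C$ with $\ext{\alpha} \nsubseteq C$ is contained in a convex set $D$ with $\ext{\alpha} \nsubseteq D$ and $\ext{\alpha} \subseteq D \cup \ext{\beta}$.
\end{quote}

\begin{theorem} \label{conditional theorem}
In conditional logic with a predicate for convexity, the formulas that are true under all valuations in $\R^2$ do not form a recursively enumerable set.
\end{theorem}
\begin{proof}
We translate $\Gfin(M)$, after adding $p \neq 0$ for all letters and $\neg p \neq 0$ for the flat ones. The predicate expresses that the letters, and the negations of the flat letters, are convex. The conditional $\alpha \cond \bot$ is true iff $\ext{\alpha}$ is empty, so inclusions and non-emptiness are expressible.

To express $\alpha \neq 0$, take fresh letters $q,q_1,q_2,q_3$. Say that $q$ is a convex subset of $\alpha$, that the $q_i$ are pairwise disjoint non-empty subsets of $q$, and that each $q \land \neg q_i$ is convex. Three points chosen from the $q_i$ cannot be collinear, because the middle one would violate the last requirement. So $\ext{\alpha}$ has non-empty interior. Conversely, any small triangle in $\alpha^-$ and its vertices meet the requirements.

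Finally, translate each condition $v \leq \Diamond(v \land \beta)$ from (C3) as $v \cond \beta$. This conditional implies the condition, as one sees by taking $C = \co(\ext{v \land \beta})$. Hence, as in the proof of Theorem~\ref{translation}, every model of the translation yields a weak solution.

It remains to check that $v \cond \beta$ is true in the polyhedral solution from Section~\ref{representation}. There all vertices of $A = V(v)$ satisfy $\beta$. The set $A \setminus \ext{\beta}$ is bounded, since it is covered by finitely many caps. Let $C$ be convex and $e \in A \setminus C$. Some line through $e$ has $C$ on one closed side, and on this line $C$ lies to one side of $e$. So there is a lexicographic order $\prec$, given by two independent linear forms, in which all points of $C$ precede $e$. If $A$ has a greatest point $e'$ in this order, then $e'$ is a vertex. Otherwise choose $e' \in A$ beyond $e$ and beyond all points of the compact set $\cl(A \setminus \ext{\beta})$. This is possible because a non-empty compact set has a greatest point. In both cases the convex set $D$ of all points that precede $e'$ is as required.

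Thus the translation of $\Gfin(M'_k)$ is satisfiable iff $k \in E'$, and its negation is valid iff $k \notin E'$.
\end{proof}

The restriction to $n \geq 2$ in Theorem~\ref{main theorem} is necessary.

\begin{proposition}
In the point semantics, validity over all subsets of $\R$ is decidable.
\end{proposition}
\begin{proof}
A real number lies in $\co(X)$ iff $X$ has an element that is at most and an element that is at least this number. So $\Diamond \varphi$ is equivalent to the formula $(\varphi \lor P\varphi) \land (\varphi \lor F\varphi)$ of tense logic, where $P$ and $F$ are the operators for the past and the future. The tense logic of the real line is decidable \cite{BG85}.
\end{proof}

\section{Conclusion}

The two basic closure operators of Euclidean space behave very differently. Topological closure has the same finitely axiomatized logic in all dimensions. The logic of the convex hull is decidable on the line and has no recursive axiomatization from dimension two on, whether one works with arbitrary sets, with regions or with polyhedra. Any complete calculus for convexity in the plane must therefore restrict the language, as conditional logic does. Theorem~\ref{conditional theorem} shows that little can be added to the conditional. It does not concern the axiomatization of the conditional alone.

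Our results also do not cover the finite models of \cite{Marti20}. In those models a condition is only tested at the points of the model, and the crossing points on which Lemma~\ref{pinning} relies need not be among them.

\begin{problem}
Interpret $\Diamond \varphi$ in a finite set $X \subseteq \R^2$ as $\co(\ext{\varphi}) \cap X$. Is validity over all such sets decidable?
\end{problem}

For regions and for semialgebraic sets we have determined the exact complexity. For arbitrary sets we only have the lower bound, because a convex set can contain an arbitrary set of extreme points of its closure and so need not have a countable description.

\begin{problem}
Is validity over all subsets of $\R^2$ in the point semantics a $\Pi^1_1$ problem?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AB02} M.~Aiello and J.~van Benthem. A modal walk through space. \emph{Journal of Applied Non-Classical Logics}, 12:319--363, 2002.

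\bibitem{AH94} R.~Alur and T.~A. Henzinger. A really temporal logic. \emph{Journal of the ACM}, 41:181--203, 1994.

\bibitem{Bennett96} B.~Bennett. Modal logics for qualitative spatial reasoning. \emph{Journal of the Interest Group on Pure and Applied Logics}, 4:23--45, 1996.

\bibitem{BB07} J.~van Benthem and G.~Bezhanishvili. Modal logics of space. In \emph{Handbook of Spatial Logics}, pages 217--298. Springer, 2007.

\bibitem{BJ23} B.~Bukh and R.~A. Jeffs. Planar convex codes are decidable. \emph{SIAM Journal on Discrete Mathematics}, 37, 2023. arXiv:2207.06290.

\bibitem{Burgess81} J.~P. Burgess. Quick completeness proofs for some logics of conditionals. \emph{Notre Dame Journal of Formal Logic}, 22:76--84, 1981.

\bibitem{BG85} J.~P. Burgess and Y.~Gurevich. The decision problem for linear temporal logic. \emph{Notre Dame Journal of Formal Logic}, 26:115--128, 1985.

\bibitem{Davis06} E.~Davis. The expressivity of quantifying over regions. \emph{Journal of Logic and Computation}, 16:891--916, 2006.

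\bibitem{DGC99} E.~Davis, N.~M. Gotts and A.~G. Cohn. Constraint networks of topological relations and convexity. \emph{Constraints}, 4:241--280, 1999.

\bibitem{HKPV98} T.~A. Henzinger, P.~W. Kopke, A.~Puri and P.~Varaiya. What's decidable about hybrid automata? \emph{Journal of Computer and System Sciences}, 57:94--124, 1998.

\bibitem{Klee57} V.~L. Klee. Extremal structure of convex sets. \emph{Archiv der Mathematik}, 8:234--240, 1957.

\bibitem{KNPZ13} R.~Kontchakov, Y.~Nenov, I.~Pratt-Hartmann and M.~Zakharyaschev. Topological logics with connectedness over Euclidean spaces. \emph{ACM Transactions on Computational Logic}, 14(2), 2013. arXiv:1110.4034.

\bibitem{KMV13} A.~Kuusisto, J.~Meyers and J.~Virtema. Undecidable first-order theories of affine geometries. \emph{Logical Methods in Computer Science}, 9(4), 2013. arXiv:1310.8200.

\bibitem{Marti20} J.~Marti. Conditional logic is complete for convexity in the plane. arXiv:2006.00604, 2020.

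\bibitem{MT44} J.~C.~C. McKinsey and A.~Tarski. The algebra of topology. \emph{Annals of Mathematics}, 45:141--191, 1944.

\bibitem{Minsky67} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{NP10} Y.~Nenov and I.~Pratt-Hartmann. On the computability of region-based Euclidean logics. In \emph{Computer Science Logic (CSL 2010)}. Springer, 2010.

\bibitem{RCC92} D.~A. Randell, Z.~Cui and A.~G. Cohn. A spatial logic based on regions and connection. In \emph{Principles of Knowledge Representation and Reasoning (KR 1992)}, pages 165--176. Morgan Kaufmann, 1992.

\bibitem{Rockafellar70} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Tarski51} A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.

\bibitem{Veltman85} F.~Veltman. \emph{Logics for Conditionals}. PhD thesis, University of Amsterdam, 1985.

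\end{thebibliography}

\end{document}
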